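\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\e}{\mathrm{e}}

\title{A note on the optimal maximal Bernstein inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kevei and Mason showed that a Bernstein-type inequality for block sums implies a maximal inequality, with an arbitrarily small loss in the exponent. We determine the best possible maximal inequality, up to constants for all sample sizes and levels, and up to a factor $1+\mathrm{o}(1)$ as the exponent grows. The exponent is preserved, at the price of an explicit polynomial factor that cannot be avoided even for stationary sequences. A sharp integral test for the law of the iterated logarithm follows.
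\end{abstract}

\section{Introduction and statement of main results}

For random variables $X_1,X_2,\dots$ write $S_0=0$, $S_n=X_1+\cdots+X_n$ and $M_n=\max_{k\le n}|S_k|$. When the summands are independent, the bound that Bernstein's inequality gives for the tail of $|S_n|$ is also a bound for the tail of $M_n$ (see \cite{R}, Theorem B.2). For dependent summands one often knows only that, for all $m\ge0$, $n\ge1$ and $t>0$,
\begin{equation}\label{H}
\PP\{|S_{m+n}-S_m|>t\}\le A\,\e^{-\psi_n(t)},\qquad \psi_n(t)=\frac{at^2}{n+g_n(t)}.
\end{equation}
Here and below $A,a>0$, and $g_n(t)\ge0$ is non-decreasing in both $n$ and $t$. We call $g$ \emph{regular} if, for some $0<\gamma<2$ and $0<\theta<1$,
\begin{equation}\label{G}
t^{-\gamma}g_n(t)\ \text{is non-increasing in }t,\qquad n^{-\theta}g_n(t\sqrt n)\ \text{is non-increasing in }n.
\end{equation}

\begin{example}\label{ex1}
The function $g_n(t)=bt^\gamma$, with $b\ge0$ and $0<\gamma<2$, is regular with $\theta=\gamma/2$. This is the setting of Kevei and Mason \cite{KM11}, who list several classes of weakly dependent sequences to which it applies.
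\end{example}

\begin{example}
The inequalities of Adamczak \cite{Ad} for Markov chains and of Merlev\`ede, Peligrad and Rio \cite{MPR} for geometrically mixing sequences yield (\ref{H}) with $g_n(t)=b_0+b_1t(5+\log n)^2$. This function is regular with $\gamma=1$ and $\theta=9/10$.
\end{example}

The main theorem of \cite{KM11} states that, in the setting of Example \ref{ex1}, for each $0<c<a$ there is a $C$ such that
\begin{equation}\label{KM}
\PP\{M_n>t\}\le C\exp\Bigl\{-\frac{ct^2}{n+g_n(t)}\Bigr\},\qquad n\ge1,\ t>0.
\end{equation}
The case $b=0$ is due to M\'oricz \cite{M79}; see also M\'oricz, Serfling and Stout \cite{MSS}. Later Kevei and Mason \cite{KM13} proved (\ref{KM}) whenever
\begin{equation}\label{KMcond}
\lim_{n\to\infty}\inf\Bigl\{\frac{t^2}{g_n(t)\log t}: g_n(t)>\varepsilon n\Bigr\}=\infty\qquad\text{for all }0<\varepsilon<1.
\end{equation}
These results do not say whether $c=a$ is allowed, or what the best bound is. By definition, the best bound is
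\[
W(n,t)=\sup\PP\{M_n>t\},
\]
where the supremum is over all sequences satisfying (\ref{H}). Since (\ref{H}) is invariant under shifts, $W(n,t)$ also bounds the tail of $\max_{k\le n}|S_{m+k}-S_m|$ for every $m$. Our purpose is to compute it.

Throughout the paper
\[
u=\psi_n(t)=\frac{at^2}{n+g_n(t)},
\]
and asymptotic relations as $u\to\infty$ are uniform in $n\ge1$. For regular $g$, put $\psi_k(0)=0$, $d_0=0$, and for $r\ge1$ define $d_r$ by $\psi_r(d_r)=u$. Thus $d_r$ is the level at which (\ref{H}) gives the same bound for $r$ terms as it gives for $n$ terms at the level $d_n=t$. Set
\begin{equation}\label{B}
B(n,t)=A\sum_{k=1}^n\ \min_{0\le r\le n}\frac{\exp\{-\psi_k(t-d_r)\}}{2r+1}.
\end{equation}

\begin{theorem}\label{T1}
Let $g$ be regular. There is a constant $C$, depending only on $A,a,\gamma,\theta$ and $g_1(1)$, such that for all $n\ge1$ and $t>0$,
\begin{equation}\label{main}
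\frac1C\le\frac{W(n,t)}{B(n,t)}\le C\qquad\text{and}\qquad\Bigl|\frac{W(n,t)}{B(n,t)}-1\Bigr|\le Cu^{-1/3}.
\end{equation}
The same is true if the supremum defining $W$ is restricted to sequences that are stationary, bounded, centered and finitely dependent.
\end{theorem}

In the setting of \cite{KM11} the answer can be made explicit. Let
\[
U(n,t)=A\sum_{k=1}^n\e^{-\psi_k(t)}
\]
be the union bound, and let $W^*(u)=\sup\{W(n,t):\psi_n(t)=u\}$ be the best bound that depends on the exponent alone.

\begin{corollary}\label{C1}
Let $g_n(t)=bt^\gamma$, put $\beta=2-\gamma$, and let $u\to\infty$.

\textup{(i)} If $b=0$, then
\[
W(n,t)\sim\frac{U(n,t)}{\max_{r=0,1,\dots}(2r+1)\e^{-2u\sqrt{r/n}}}\qquad\text{and}\qquad W^*(u)\sim\frac{\e^2}{2}Au\,\e^{-u}.
\]

\textup{(ii)} If $b>0$, put $z=(2u/t)(bu/a)^{1/\beta}$ and $\Phi(z)=\max_{y\ge z}(y^2-z^\beta y^\gamma)\e^{-y}$. Then
\begin{equation}\label{explicit}
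W(n,t)\sim\min\Bigl\{U(n,t),\ \frac{2Au\,\e^{-u}}{\Phi(z)}\Bigr\}.
\end{equation}
In particular, $W(n,t)\sim(\e^2/2)Au\,\e^{-u}$ when $t=\mathrm{o}(n^{(3-\gamma)/(4-\gamma)})$. Moreover,
\begin{equation}\label{star}
W^*(u)\sim4Aa\Bigl(\frac ba\Bigr)^{2/\beta}\Bigl(\frac\beta\gamma\Bigr)^2\,\frac{u^{2/\beta}}{(\log u)^2}\,\e^{-u}.
\end{equation}
\end{corollary}

\begin{remark}
Under exactly the hypothesis of \cite{KM11} we therefore have, for all $n\ge 1$ and $t>0$,
\[
\PP\{M_n>t\}\le C\,\frac{(2+u)^{2/(2-\gamma)}}{\log^2(2+u)}\,\e^{-u},\qquad u=\frac{at^2}{n+bt^\gamma}.
\]
When $b>0$, no function of $u$ of smaller order will do. For every regular $g$, (\ref{rhoup}) below gives the bound $C(1+u)^{10/(1-\theta)}\e^{-u}$.
\end{remark}

\begin{remark}
Inequality (\ref{KM}) with $c=a$ fails for every choice of $A,a,b,\gamma$, even if $C$ may depend on the sequence. Indeed, by Theorem \ref{T1} and Corollary \ref{C1} there are stationary laws $\PP_j$ satisfying (\ref{H}), pairs $(n_j,t_j)$ with exponents $u_j=4^j$, and an $\varepsilon>0$, such that $\PP_j\{M_{n_j}>t_j\}\ge\varepsilon u_j\e^{-u_j}$. The mixture $\sum_{j\ge1}2^{-j}\PP_j$ is a stationary counterexample.
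\end{remark}

\begin{remark}
Our upper bound combines the classical dyadic chaining with a count of the time spent above a level slightly lower than $t$. The use of such sojourn times to study maxima is due to Berman; see \cite{Be}. Upper bounds for suprema of processes with sub-Gaussian or Bernstein-type increments, in some cases with the right exponent and a polynomial factor, are also available from entropy methods; see \cite{BK,Di}. Maximal inequalities that exploit mixing are given in \cite{MP}. We know of no earlier determination of the order of $W$, even for $b=0$. Sharpness here always refers to the class defined by (\ref{H}): the size and the range of dependence of our extremal sequences vary with $n$ and $t$.
\end{remark}

For moderate deviations the upper bound needs no regularity. We claim no matching lower bound in this generality.

\begin{theorem}\label{T2}
Assume only that
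\begin{equation}\label{weak}
g_n\bigl(L\sqrt{n\log n}\,\bigr)=\mathrm{o}(n)\qquad\text{for every }L>0.
\end{equation}
If $u\to\infty$ and $t=\mathrm{O}(\sqrt{n\log n})$, then $W(n,t)\le(\e^2/2+\mathrm{o}(1))Au\,\e^{-u}$.
\end{theorem}

\begin{remark}
Each of (\ref{G}) and (\ref{KMcond}) implies (\ref{weak}), and Theorem \ref{T2} contains the result of \cite{KM13}. To see the latter, write $c=(1-\varepsilon)a$ and $t_0=(2n\log n/(a\varepsilon))^{1/2}$. For $t\le t_0$ the theorem gives $W(n,t)\le C(1+u)\e^{-u}$. For $t>t_0$ and large $n$, the union bound and the monotonicity of $W(n,\cdot)$ give $W(n,t)\le nA\e^{-\max\{u,\psi_n(t_0)\}}\le A\e^{-(1-\varepsilon)u}$. For bounded $n$ the union bound suffices.
\end{remark}

\begin{remark}
The proofs of the upper bounds use only (\ref{H}) and the triangle inequality, so they apply to summands in a separable Banach space.
\end{remark}

In \cite{KM11} it is deduced from (\ref{KM}) that $\limsup|S_n|/\sqrt{n\log\log n}\le1/\sqrt a$ almost surely. We can now identify the upper functions exactly.

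\begin{corollary}\label{C2}
Let $g$ be regular, and let $\phi(n)>0$ be non-decreasing and unbounded. If
\begin{equation}\label{test}
\sum_{n=1}^\infty\frac{\phi(n)^2}{n}\,\e^{-\phi(n)}<\infty,
\end{equation}
then every sequence satisfying \textup{(\ref{H})} has $\PP\{|S_n|>\sqrt{n\phi(n)/a}\ \text{infinitely often}\}=0$. If the series diverges, this probability equals $1$ for some centered sequence satisfying \textup{(\ref{H})}.
\end{corollary}

\begin{remark}
The Kolmogorov--Erd\H{o}s test \cite{E} for independent signs has $\phi^{1/2}$ in place of $\phi^2$. For $\phi(n)=\log\log n+p\log\log\log n$, dependence thus moves the critical value of $p$ from $3/2$ to $3$.
\end{remark}

Sections \ref{sec2} and \ref{sec3} contain the proofs of the two theorems, and Section \ref{sec4} those of the corollaries.

\section{Proof of Theorem \ref{T1}}\label{sec2}

Put $\beta=2-\gamma$ and $N=n+g_n(t)=at^2/u$. The letter $C$ denotes constants that depend only on the parameters listed in the theorem. Until the last paragraph of the section, $u$ is assumed to exceed a sufficiently large constant of this kind.

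\medskip\noindent\textit{Step 1: Preliminary estimates.}
By (\ref{G}), for $s\ge1$ and $1\le j\le k$,
\begin{equation}\label{psi}
s^\beta\psi_k(x)\le\psi_k(sx)\le s^2\psi_k(x),\qquad
\frac jk\,\psi_j(x)\le\psi_j\bigl(x\sqrt{j/k}\,\bigr)\le\psi_k(x)\le\psi_j(x).
\end{equation}
Hence $\psi_k$ is a continuous increasing bijection of $[0,\infty)$, and its inverse $q_k$ satisfies
\begin{equation}\label{q}
s^{1/2}q_k(v)\le q_k(sv)\le s^{1/\beta}q_k(v),\qquad \sqrt{j/k}\;q_k(v)\le q_j(v)\le q_k(v).
\end{equation}
In particular $d_r=q_r(u)$ is non-decreasing in $r$. It is also subadditive, because $d_r/r$ is non-increasing.

With $\kappa=1/(1-\theta)$ we have
\begin{equation}\label{qup}
q_k(v)\le C(\sqrt{kv}+v^\kappa),\qquad k\ge1,\ v\ge1.
\end{equation}
Indeed, if $q_k(v)=s\sqrt k$, then (\ref{G}) gives $as^2\le v+vk^{\theta-1}g_1(1)\max\{1,s\}^\gamma$. For $k\ge v^\kappa$ this forces $s^2\le Cv$, and smaller $k$ are covered by monotonicity.

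The following standard chaining lemma does not require regularity.

\begin{lemma}\label{L1}
Assume \textup{(\ref{H})}. Let $h=2^J\le N$ with $J\ge0$ an integer, and write $\bar k=h\lfloor k/h\rfloor$. Suppose that $\psi_{2^i}(x_i)\ge v_i:=2u+2\log(N/2^i)$ for $0\le i<J$. Then, outside an event of probability at most $2A\e^{-2u}$, we have $|S_k-S_{\bar k}|\le\sum_{i<J}x_i$ for all $0\le k\le2n$.
\end{lemma}

\begin{proof}
The interval $(\bar k,k]$ is a disjoint union of dyadic intervals of distinct lengths $2^i<h$. At most $2N/2^i$ dyadic intervals of length $2^i$ lie in $(0,2n]$. The probability that, for some $i<J$, the sum over one of them exceeds $x_i$ in modulus is at most $\sum_{i<J}(2N/2^i)A\e^{-v_i}\le2A\e^{-2u}$.
\end{proof}

Now fix
\[
K=10\kappa,\qquad H=(\log u)^2,\qquad\delta=u^{-1}(\log u)^3,
\]
and note that $H/u=\mathrm{o}(\delta)$. Let $h=2^J$ be the smallest of $1,2,4,\dots$ that exceeds $Nu^{-K}$, and let $x_i=q_{2^i}(v_i)$ for $0\le i\le J$. If $h>1$, then $N\ge u^K$ and $h\le2Nu^{-K}$. Also $v_i\le3u+2(J-i)$ and $v_i\le CN^{1/K}$, so (\ref{qup}) yields
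\[
\sum_{i\le J}x_i\le C\sqrt{hu}+CN^{1/10}\log N\le C\sqrt N\,u^{-2}\le t/u^2.
\]
Consequently
\begin{equation}\label{mesh}
\sum_{i<J}x_i\le t/u^2\qquad\text{and}\qquad d_{h-1}\le t/u^2,
\end{equation}
and this is trivially true for $h=1$ as well. In particular $h-1<n$.

Write $B=B(n,t)=\sum_{k\le n}\rho_k$, where $\rho_k$ is $A$ times the minimum in (\ref{B}). The sequence $\rho_k$ is non-decreasing. The choice $r=h-1$ shows that
\begin{equation}\label{rhoup}
\rho_k\le Au^KN^{-1}\exp\{-(1-2u^{-2})\psi_k(t)\}\le Cu^KN^{-1}\e^{-u},\qquad k\le n.
\end{equation}
On the other hand, $\psi_k(t)\le u+2$ for $n(1-1/u)\le k\le n$, so
\begin{equation}\label{Blow}
B\ge\frac{U(n,t)}{3n}\ge\frac{A\e^{-u-2}}{3u}.
\end{equation}
Let $n_0\le n$ be the least $k\ge1$ with $\psi_k(t)\le u+H$. The last two displays give
\begin{equation}\label{early}
\sum_{k<n_0}\rho_k\le Cu^K\e^{-u-H}\le B/u.
\end{equation}
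By (\ref{q}), $q_\ell(u-H)\ge(1-\delta/4)t$ for $n_0\le\ell\le n$. For such $\ell$ and $1\le k\le\ell$, another use of (\ref{q}) gives
\begin{equation}\label{dlow}
d_k\ge q_k(u-H)\ge(1-\delta/4)\max\bigl\{d_k,\ t\sqrt{k/\ell}\,\bigr\}.
\end{equation}
Taking $\ell=n_0$ and using monotonicity, we get
\begin{equation}\label{width}
(1-6\delta)d_r>\delta t\qquad\text{for all integers }r\ge2\delta^2n_0.
\end{equation}

Let $R=\max\{r\ge0:d_r\le\delta t\}$, so that $R<2\delta^2n_0$. \emph{Each minimum in \textup{(\ref{B})} is attained at some $r\le R$.} Indeed, for $R<r\le n$,
\[
\psi_k(t-d_{h-1})-\psi_k(t-d_r)\ge\bigl(1-2u^{-2}-(1-\delta)^\beta\bigr)\psi_k(t)\ge\tfrac12\beta(\log u)^3,
\]
whereas $(2r+1)/(2h-1)\le3u^K$. Thus $h-1$ gives a smaller value than $r$.

\medskip\noindent\textit{Step 2: The upper bound.}
If $R=0$, then $B=U(n,t)\ge W(n,t)$. Suppose that $R\ge1$, and take any sequence satisfying (\ref{H}). Let $E$ be the event that $|S_k-S_{\bar k}|\le t/u^2$ for all $k\le2n$, and that $|S_j-S_i|\le q_{j-i}(u+H/2)$ for all multiples $i<j$ of $h$ in $[0,2n]$. By Lemma \ref{L1}, (\ref{mesh}) and (\ref{Blow}),
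\[
\PP(E^c)\le2A\e^{-2u}+A(2u^K+1)^2\e^{-u-H/2}\le B/u.
\]
For $1\le k<n_0$ we have $q_k(u+H)<t$, and hence $q_k(u+H/2)\le t(1-1/u)$. So on $E$ no $|S_k|$ with $k<n_0$ exceeds $t$. If $0\le i,j\le2n$ and $|i-j|\le r\le R$, then $|\bar i-\bar j|\le r+h-1$. By subadditivity, on $E$,
\begin{equation}\label{osc}
|S_j-S_i|\le(1+H/u)^{1/\beta}(d_r+d_{h-1})+2t/u^2\le d_r+\delta^2t.
\end{equation}

Put $\Lambda=\lceil R\sqrt u\,\rceil\le4\delta^2\sqrt u\,n_0$. Cover the integers of $[n_0,n]$ by the disjoint blocks $I=(k-\Lambda,k]$, where $k=n,n-\Lambda,\dots$ and $k\ge n_0$. Fix one block. By (\ref{psi}) and $\psi_k(t)\le2u$,
\begin{equation}\label{flat}
\psi_j(x')=\psi_k(x)+\mathrm{O}(u^{-1/3})\qquad\text{if }|j-k|\le2\Lambda,\ \ t/2\le x\le t,\ \ |x'-x|\le\delta^2t.
\end{equation}
In particular $\rho_j=(1+\mathrm{O}(u^{-1/3}))\rho_k$ for $j\in I$.

Let $r\le R$ attain the minimum defining $\rho_k$. If $E$ occurs and $|S_i|>t$ for some $i\in I$, then by (\ref{osc}) at least $2r+1$ of the indices $j\in(k-\Lambda-r,k+r]$ satisfy $|S_j|>t-d_r-\delta^2t$. Apply Markov's inequality to the number of such indices. With (\ref{H}) and (\ref{flat}) it gives
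\[
\PP\Bigl(E\cap\Bigl\{\max_{i\in I}|S_i|>t\Bigr\}\Bigr)
\le(1+Cu^{-1/3})\frac{\Lambda+2r}{2r+1}A\e^{-\psi_k(t-d_r)}
\le(1+Cu^{-1/3})\sum_{j\in I}\rho_j.
\]
Summing over the blocks, we obtain $W(n,t)\le(1+Cu^{-1/3})B$.

\medskip\noindent\textit{Step 3: The extremal paths.}
We construct paths that climb from $0$ to $t$ in $\ell$ steps and have a peak almost as narrow as (\ref{osc}) permits. Put $D=\delta t$ and $T=\lceil2N\rceil$. Let $\omega(j)=\min\{(1-6\delta)d_j,D\}$ for $j\ge0$, and $\omega(j)=0$ for $j<0$. This function is non-decreasing and subadditive on $\mathbb Z$, and by (\ref{width}) it equals $D$ for $j\ge2\delta^2n_0$. For $n_0\le\ell\le n$ and $i\in\mathbb Z$ define
\[
f_\ell(i)=\begin{cases}
\omega(i+\ell)+D-\omega(-i)+(t-2D)(1+i/\ell),&-\ell\le i\le0,\\
t-\omega(i),&0\le i\le T,\\
(t-D)(2-i/T),&T\le i\le2T,\\
0,&i\le-\ell\ \text{ or }\ i\ge2T.
\end{cases}
\]
The formulas agree at the junctions. The function $f_\ell$ is non-decreasing up to $f_\ell(0)=t$ and non-increasing afterwards, and
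\begin{equation}\label{shape}
0\le f_\ell(i)\le t-\omega(|i|)\quad(i\in\mathbb Z),\qquad f_\ell(i)\ge\omega(i+\ell)\quad(i\le0).
\end{equation}

\begin{lemma}\label{L2}
Let $k\ge1$ and $0<x<t$ satisfy $\psi_k(x)>u-H$, and let $\nu_\ell$ be the number of $i\in\mathbb Z$ with $|f_\ell(i+k)-f_\ell(i)|>x$. Then $k<T$, and the following hold.

\textup{(a)} If $x\le t-D$, then $\nu_\ell=0$.

\textup{(b)} If $x>t-D$ and $r=\max\{j\ge0:\omega(j)<t-x\}$, then $\nu_\ell\le(2r+1)\mathbf 1\{\ell\le k+r\}$.
\end{lemma}

\begin{proof}
For $k\ge T$ we would have $\psi_k(x)\le at^2/T\le u/2$. Hence $k<T$.

(a) Since $q_k(u-H)<x\le(1-\delta)t$, (\ref{dlow}) shows that $k<\ell$. It also shows that $s=\sqrt{k/\ell}$ satisfies $(1-\delta/4)st<x$, whence $s\le1-3\delta/4$. As $f_\ell$ is unimodal, it suffices to bound its increments over at most $k$ steps within $[-\ell,0]$ or within $[0,2T]$. The linear part contributes at most $(t-2D)s^2$ to such an increment, because $T\ge2\ell$. Each of the at most two terms involving $\omega$ contributes at most $\omega(k)\le D$.

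If $4\delta\le s\le1-3\delta/4$, the increment is at most
\[
\bigl(2\delta+(1-2\delta)s^2\bigr)t\le(1-\delta/4)st<x.
\]
By convexity the first inequality need only be checked at the two endpoints. There, after division by $t$ and up to $\mathrm{O}(\delta^2)$, it reads $2\delta\le4\delta$ and $1-3\delta/2\le1-\delta$.

If $s<4\delta$, then $k<16\delta^2\ell$. The term $\omega(i+\ell)$ is constant for $i\ge-\ell+2\delta^2\ell$, and $\omega(-i)$ is constant for $i\le-2\delta^2\ell$. So at most one term involving $\omega$ contributes. By (\ref{dlow}) the increment is at most
\[
\omega(k)+4\delta st\le(1-6\delta)d_k+5\delta d_k\le q_k(u-H)<x.
\]

(b) Let $i$ be counted by $\nu_\ell$. The larger of $f_\ell(i)$ and $f_\ell(i+k)$ exceeds $t-D$, so it is taken within distance $2\delta^2n_0$ of the origin. The smaller is less than $D$. On the positive axis such values occur only beyond $7T/4$, which is too far since $k<T$. Hence the smaller value is $f_\ell(i)$, with $i<0$, and (\ref{shape}) gives
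\[
\omega(|i+k|)+\omega(i+\ell)<t-x.
\]
It follows that $|i+k|\le r$. By subadditivity it also follows that $\omega(\ell-k)<t-x$, that is, $\ell\le k+r$.
\end{proof}

\noindent\textit{Step 4: The lower bound.}
Define $\pi_\ell\ge0$ by
\[
\pi_{n_0}+\cdots+\pi_l=(1-u^{-1/3})\rho_l,\qquad n_0\le l\le n.
\]
By (\ref{rhoup}), $T\rho_n\le Cu^K\e^{-u}<1$. Let $\xi_j$, $j\in\mathbb Z$, be independent variables, each equal to $\ell$ with probability $\pi_\ell$ for $n_0\le\ell\le n$, and to $0$ otherwise. Call $j$ \emph{active} if $\xi_j\ne0$ and $\xi_i=0$ whenever $0<|i-j|\le4T$. Set
\[
Y_i=\sum_{j\text{ active}}f_{\xi_j}(i-j),\qquad X_i=Y_i-Y_{i-1}.
\]
The supports of different terms of the sum are more than $T$ apart, so $0\le Y_i\le t$. The sequence $(X_i)$ is stationary, bounded, centered and finitely dependent. To verify (\ref{H}) we must show that
\[
p:=\PP\{|Y_k-Y_0|>x\}\le A\e^{-\psi_k(x)},\qquad k\ge1,\ 0<x<t.
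\]

\textit{Case} 1: $\psi_k(x)\le u-H$. Here $p\le2\PP\{Y_0\ne0\}\le6T\rho_n\le A\e^{-u+H}$, as required.

\textit{Case} 2: $\psi_k(x)>u-H$. Since $k<T$, at most one support meets $\{0,k\}$. Therefore $p\le\sum_\ell\pi_\ell\nu_\ell$. By Lemma \ref{L2} this sum vanishes unless $x>t-D$ and $l:=\min\{k+r,n\}\ge n_0$. In that case $r<2\delta^2n_0$, and the definition of $\rho_l$ gives
\[
p\le(1-u^{-1/3})(2r+1)\rho_l\le(1-u^{-1/3})A\e^{-\psi_l(t-d_r)}.
\]
Now $k\ge l-r\ge(1-2\delta^2)l$. Also $(1-6\delta)d_r<t-x<\delta t$, which implies $x\le(1+8\delta^2)(t-d_r)$. By (\ref{psi}) and $\psi_l(t)\le2u$, we get $\psi_k(x)\le\psi_l(t-d_r)+Cu\delta^2$. Since $u\delta^2=\mathrm{o}(u^{-1/3})$, the required bound follows.

Thus (\ref{H}) holds. If $j\in[n_0,n]$ is active and $\xi_j\le j$, then $Y_0=0$ and $S_j=Y_j=t$. These events are disjoint for different $j$. Hence, by (\ref{early}),
\[
\PP\{M_n\ge t\}\ge(1-8T\rho_n)(1-u^{-1/3})\sum_{j=n_0}^n\rho_j\ge(1-Cu^{-1/3})B(n,t).
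\]
Apply this at a level $t'>t$ and let $t'\downarrow t$. As $B(n,\cdot)$ is continuous, $W(n,t)\ge(1-Cu^{-1/3})B(n,t)$, also for the restricted supremum.

We have proved (\ref{main}) for $u\ge u_0$, where $u_0$ is a large constant. Let $u<u_0$. The choice $r=n$ gives $B\le A$, and the terms with $k\ge n/2$ give $B\ge A\e^{-2u_0}/6$. Moreover $1\ge W(n,t)\ge W(n,q_n(u_0))\ge1/C$ by (\ref{Blow}), for either supremum. So (\ref{main}) holds in this range after enlarging $C$. \qed

\section{Proof of Theorem \ref{T2}}\label{sec3}

The assumptions imply that $n\to\infty$, $u=\mathrm{O}(\log n)$ and $N=at^2/u\sim n$. Fix $\varepsilon>0$. Let $r=\lceil n/u^2\rceil$, and let $h=2^J\in(nu^{-5},2nu^{-5}]$. In Lemma \ref{L1} take
\[
x_i=\sqrt{2k_iv_i/a},\qquad k_i=\max\{2^i,\lceil\sqrt n\,\rceil\}.
\]
Since $v_i=\mathrm{O}(\log k_i)$, condition (\ref{weak}) gives $\psi_{2^i}(x_i)\ge\psi_{k_i}(x_i)\ge v_i$ for all $i<J$ once $n$ is large. Furthermore
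\[
\sum_{i<J}x_i=\mathrm{O}\bigl(\sqrt{hu}+n^{1/4}(\log n)^{3/2}\bigr)=\mathrm{o}(t/u).
\]
There are $\mathrm{O}(u^{10})$ pairs of multiples of $h$ in $[0,n]$, and $\psi_{r+h}((1+\varepsilon)t/u)\sim(1+\varepsilon)^2u$ by (\ref{weak}). So, outside an event of probability $\mathrm{o}(\e^{-u})$,
\[
|S_j-S_i|\le(1+2\varepsilon)t/u\qquad\text{whenever }0\le i,j\le n,\ |i-j|\le r.
\]

Suppose that this holds and that $|S_k|>t$ for some $k\le n$. Then $k>r$. Put $x=t-(1+2\varepsilon)t/u$. If $k\le n-r$, at least $2r+1$ indices $j\le n$ have $|S_j|>x$. If $k>n-r$, at least $r+1$ indices $j\in(n-2r,n]$ do. Markov's inequality therefore gives
\[
W(n,t)\le\frac A{2r+1}\sum_{j=1}^n\e^{-\psi_j(x)}+2A\e^{-\psi_n(x)}+\mathrm{o}(\e^{-u}).
\]
Since $j+g_j(x)\le N-(n-j)$, we have $\psi_j(x)\ge(x/t)^2u\,(1+(n-j)/N)$. Also $(x/t)^2u\ge u-2-4\varepsilon$. Hence the second term is $\mathrm{O}(\e^{-u})$, and the sum is at most $(1+\mathrm{o}(1))(n/u)\e^{-u+2+4\varepsilon}$. As $2r+1\sim2n/u^2$ and $\varepsilon$ is arbitrary, the theorem follows. \qed

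\section{Proofs of corollaries}\label{sec4}

\begin{proof}[Proof of Corollary \ref{C1}]
We keep the notation of Section \ref{sec2}. Differentiation gives
\[
\psi_k'(x)=\frac{\psi_k(x)}x\Bigl(2-\frac{\gamma b}{a}x^{-\beta}\psi_k(x)\Bigr),
\]
and the bracket lies in $[\beta,2]$. Put $\lambda=\psi_n'(t)$. For $n_0\le k\le n$ and $(1-\delta)t\le x\le t$ we have $\psi_k(x)=(1+\mathrm{O}(\delta))u$, and hence $\psi_k'(x)=(1+\mathrm{O}(\delta))\lambda$. It follows that $\psi_k(t-d_r)=\psi_k(t)-\lambda d_r+\mathrm{O}(u\delta^2)$ for $r\le R$. By (\ref{Blow}) and (\ref{early}), the terms with $k<n_0$ are negligible in both $U=U(n,t)$ and $B$. So Theorem \ref{T1} yields
\begin{equation}\label{Uw}
W(n,t)\sim U/w,\qquad w=\max_{r=0,1,\dots}(2r+1)\e^{-\lambda d_r}.
\end{equation}
The restriction $r\le R$ has been dropped here. This is legitimate because $r\le N(d_r/t)^2$, so the terms with $r>R$ are at most $3N\delta^2\e^{-\beta u\delta}$, while the term $r=h-1$ is at least $Nu^{-K}\e^{-2/u}$.

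Next, $\psi_k(t)=u/(1-(n-k)/N)$. This is at least $u+u(n-k)/N$, with an error $\mathrm{o}(1)$ when $n-k\le Nu^{-2/3}$. Summing a geometric series, we find
\begin{equation}\label{U}
U\le A\e^{-u}(1+N/u),\qquad\text{and}\qquad U\sim A\e^{-u}N/u\quad\text{if }N\sim n\text{ and }N/u\to\infty.
\end{equation}

(i) Here $N=n$ and $\lambda d_r=2\sqrt{r/p}$ with $p=n/u^2$, so the first assertion is (\ref{Uw}). We claim that
\[
\max\{1,2\e^{-2}p\}\le w\le1+2\e^{-2}p.
\]
The upper bound holds since $r\e^{-2\sqrt{r/p}}\le\e^{-2}p$. The term $r=0$ gives $w\ge1$, which settles the lower bound for $p<1$. For $p\ge1$ take $r=\lfloor p\rfloor$ and $s=\sqrt{r/p}$. Then
\[
p\,\e^{2s-2}\le p\bigl(s^2+(1-s)^2\bigr)=r+(\sqrt p-\sqrt r)^2\le r+\tfrac12,
\]
and the claim follows. By (\ref{U}), $U/w\le A\e^{-u}(1+\e^2u/2)$, with asymptotic equality when $p\to\infty$. This proves (i).

(ii) The function $\Phi$ is positive and continuous on $[0,\infty)$, and $\Phi(0)=4\e^{-2}$. Substituting $y=z+s$ shows that $\Phi(z)\sim\beta z\e^{-z-1}$ as $z\to\infty$. In particular $\e^{-z}\le C\Phi(z)$, and $\log\Phi$ is uniformly continuous.

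Put $d_*=(bu/a)^{1/\beta}$, $\zeta=\lambda d_*\in[\beta z/2,z]$ and $\sigma=a/(u\lambda^2)$. Direct computation gives
\begin{equation}\label{ids}
\frac Nu=\frac{4ad_*^2}{z^2},\qquad 1-\frac nN=\Bigl(\frac z{2u}\Bigr)^\beta,\qquad
\frac\zeta z=\frac{\lambda t}{2u}=1-\frac\gamma2\Bigl(\frac z{2u}\Bigr)^\beta,\qquad
\sigma\zeta^2=a\Bigl(\frac ba\Bigr)^{2/\beta}u^{\gamma/\beta}.
\end{equation}
For real $r\ge0$ let $y(r)\ge\zeta$ solve $r=\sigma(y^2-\zeta^\beta y^\gamma)$. Then $y(\cdot)$ is increasing, $y(r)=\lambda d_r$ for integers $r\ge1$, and $\max_{r\ge0}r\e^{-y(r)}=\sigma\Phi(\zeta)$. Rounding the maximizer down to an integer for the lower bound, we obtain
\[
\bigl|w-\max\{1,2\sigma\Phi(\zeta)\}\bigr|\le\e^{-\zeta}.
\]
The relative error is at most $\min\{\e^{-\zeta},C/\sigma\}$, which tends to $0$ because $\sigma\zeta^2\to\infty$. Hence
\[
W(n,t)\sim\min\bigl\{U,\ U/(2\sigma\Phi(\zeta))\bigr\}.
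\]
If $z\le(\log u)^2$, then (\ref{ids}) shows that $N\sim n$, $N/u\to\infty$, $\zeta-z\to0$ and $\sigma\sim N/(4u^2)$. So (\ref{explicit}) follows from (\ref{U}). If $z>(\log u)^2$, then $\sigma\Phi(\zeta)\to0$ and $U\le Cu^{2/\beta}\e^{-u}=\mathrm{o}(u\e^{-u}/\Phi(z))$. So both sides of (\ref{explicit}) are asymptotic to $U$.

If $t=\mathrm{o}(n^{(3-\gamma)/(4-\gamma)})$, then $z\to0$, because $u\le at^2/n$. By (\ref{U}) and (\ref{ids}), the minimum in (\ref{explicit}) is then the second term, which is asymptotic to $(\e^2/2)Au\e^{-u}$.

It remains to prove (\ref{star}). Fix $0<\varepsilon<1$ and let $z_\pm=(1\pm\varepsilon)(\gamma/\beta)\log u$. For $z\le z_-$, the second term in (\ref{explicit}) is at most $Cu^{2/\beta-\varepsilon\gamma/\beta}\e^{-u}$. For $z>z_-$, the first is at most $A\e^{-u}(1+4ad_*^2/z_-^2)$. Conversely, given $u$, take $n=\lceil4aud_*^2/z_+^2\rceil$ and $t=q_n(u)$. Then (\ref{ids}) gives in turn $z\le z_+$, $N\sim n$ and $z\sim z_+$. The minimum in (\ref{explicit}) is now $U\sim4Aad_*^2z_+^{-2}\e^{-u}$. Letting $\varepsilon\downarrow0$ gives (\ref{star}).
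\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Assume (\ref{test}). Replacing $\phi(n)$ by $\min\{\phi(n),2\log\log n\}$ for large $n$ preserves (\ref{test}), so we may suppose that $\phi(n)\le2\log\log n$. Starting from a large $n_1$, define $\phi_j=\phi(n_j)$ and $n_{j+1}=\lceil n_j(1+1/\phi_j)\rceil$. Put $t_j=\sqrt{n_j\phi_j/a}$. By (\ref{G}), $\psi_{n_{j+1}}(t_j)=\phi_j+\mathrm{O}(1)$. Theorem \ref{T2} gives, for $j\ge2$,
\[
\PP\{M_{n_{j+1}}>t_j\}\le C\phi_j\e^{-\phi_j}\le2C\sum_{n_{j-1}<n\le n_j}\frac{\phi(n)^2}n\,\e^{-\phi(n)}.
\]
The last step holds because each of the at least $n_j/(2\phi_{j-1})$ terms of the sum is at least $\phi_{j-1}\phi_j\e^{-\phi_j}/n_j$. The Borel--Cantelli lemma proves the first assertion.

Now let the series diverge. By scaling we may take $a=1$, and it suffices to satisfy (\ref{H}) with $g=0$. Put $v_j=\phi(2^{j+1})+1$ and $\mathcal J=\{j:2\le v_j\le j\}$. By monotonicity $\sum_jv_j^2\e^{-v_j}=\infty$, and the terms with $j\notin\mathcal J$ have a finite sum. For $j\in\mathcal J$ let $\tau_j$ be uniform on the integers of $(2^j,2^{j+1}]$, and let $\epsilon_j$ be a Bernoulli variable with mean $\alpha v_j^2\e^{-v_j}$. All these variables are independent, and $0<\alpha<1$ will be chosen below. Define
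\[
F_j(k)=\epsilon_j\sqrt{\tau_jv_j}\,\Bigl(1-\chi\Bigl(\frac{|k-\tau_j|}{\ell_j}\Bigr)\Bigr),\qquad
\ell_j=\tau_j\Bigl(1-\frac1{v_j}\Bigr),\qquad\chi(s)=\min\Bigl\{1,\frac{\sqrt s+s}2\Bigr\}.
\]
The function $F_j$ vanishes outside $(2^j/v_j,2^{j+2})$, so for each $k$ only finitely many $F_j(k)$ are non-zero. Let $S_k=\pm\max_jF_j(k)$, with a single independent fair sign. Almost surely $\epsilon_j=1$ for infinitely many $j$, and for these $j$ we have $|S_{\tau_j}|>\sqrt{\tau_j\phi(\tau_j)}$.

To verify (\ref{H}), fix $0\le i<k$ and $x>0$. Put $\mu=x^2/(k-i)$ and $E_j=\{|F_j(k)-F_j(i)|>x\}$. It suffices to show that $\sum_j\PP(E_j)\le A\e^{-\mu}$, and we need only consider those $j$ with $\PP(E_j)>0$. The function $\chi$ is non-decreasing and subadditive, $\chi(s)\le\sqrt s$, and $\tau_jv_j/\ell_j\le v_j+2$. Hence on $E_j$, with $s=(k-i)/\ell_j$,
\begin{equation}\label{mu}
\mu<(v_j+2)\chi(s)^2/s\le v_j+2.
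\end{equation}
Thus $\Delta_j:=v_j+3-\mu>1$. Put $\eta_j=\Delta_j/v_j\ge1/j$, so that $\mu\ge(1-\eta_j)(v_j+2)$.

Suppose that $\eta_j\le1/10$. On $E_j$, (\ref{mu}) forces $1-4\eta_j\le s\le2$, and therefore $x^2=\mu s\ell_j\ge(1-5\eta_j)\tau_jv_j$. One of $F_j(i)$ and $F_j(k)$ then exceeds $(1-5\eta_j)\sqrt{\tau_jv_j}$. So $\tau_j$ lies within $100\eta_j^22^{j+1}$ of $i$ or of $k$, an event of probability at most $C(\eta_j^2+2^{-j})\le C\eta_j^2$. Since $E_j$ also requires $\epsilon_j=1$,
\begin{equation}\label{Ej}
\PP(E_j)\le C\alpha\eta_j^2v_j^2\e^{-v_j}\le C\alpha\,\Delta_j^2\e^{-\Delta_j}\e^{-\mu}.
\end{equation}
For $\eta_j>1/10$ this bound is trivial.

Finally, for $V\ge1$, at most $C\log(2V)$ of the indices considered have $\Delta_j\le V$. Indeed, if $\eta_j\le1/10$, the bounds on $s$ give $2^{j-2}\le k-i\le2^{j+2}$. If $\eta_j>1/10$, then $v_j<10V$, and $i$ or $k$ lies in $(2^j/(10V),2^{j+2})$. Summing (\ref{Ej}) according to the value of $\lceil\Delta_j\rceil$, we get $\sum_j\PP(E_j)\le C\alpha\e^{-\mu}$ with an absolute constant $C$. Choosing $\alpha\le A/C$ finishes the proof.
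\end{proof}

\end{document}
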